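\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\newcommand\ii{\mathrm{i}}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}

\begin{document}

\title[Darlington's theorem without transformers]
{Darlington's theorem without transformers:\\ two resistors suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many resistors are needed to realize an arbitrary rational positive-real function by a network of resistors, inductors and capacitors without transformers. Two resistors always suffice, whatever the degree, and this number is best possible. If the function has finite non-zero values at $0$ and $\infty$, then one resistor suffices if and only if these two values are equal. The proof is constructive. The function is split into four parts with common poles, each part is expanded into a continued fraction and realized by a ladder, and the ladders are led to a single resistor through four further ladders. Finally, we show that the number of inductors and capacitors in such networks cannot be bounded in terms of the degree.
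\end{abstract}

\keywords{Inverse problem, positive-real function, S-function, continued fractions, ladder network, transformerless synthesis, Darlington synthesis}
\subjclass[2020]{94C05, 93B15, 30B70, 70J30}

\maketitle

\section{Introduction}

A rational function is the admittance of a passive electrical network if and only if it is positive-real. This is due to O.~Brune \cite{Br}. S.~Darlington \cite{Da} proved that a single resistor is enough: all the dissipation can be concentrated in one element, at the end of a lossless network. Both constructions use ideal transformers or perfectly coupled coils.

In this paper we consider networks which consist only of resistors, inductors and capacitors. The same equations describe mechanical networks of dampers, springs and inerters without levers (see \cite{Sm}). We ask what remains of Darlington's theorem for these networks. How many resistors are needed, and when is one enough?

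That every positive-real function has a realization without transformers was proved by R.~Bott and R.\,J.~Duffin \cite{BD}. For a function of even degree $n$ their network contains up to $2^{n/2+1}-1$ resistors. The refinements in \cite{Re}, \cite{Pa}, \cite{FG2} save reactive elements, but no resistors. For the so-called minimum functions of degree two, exactly two resistors are needed (see \cite{Se} and \cite[Theorems 4 and 6]{Hu}). Necessary conditions for a realization with one resistor are the subject of \cite{Sa}. For the open questions on the numbers and types of elements required we refer to \cite{Hu}. We know of no earlier bound for the number of resistors which is independent of the degree.

For special classes of functions there are realizations by ladders with one resistor each. F.~Miyata \cite{Mi} and E.\,S.~Kuh \cite{Ku} split the real part of the function, if necessary after inserting common factors, so as to obtain a sum of such ladders (see also \cite{Gu2}). T.~Fujisawa \cite{Fu} characterized the low-pass ladders without coupled coils. Ladders connected in parallel at both ends were used in \cite{Gu1} and \cite{FG1} to realize transfer functions.

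Our starting point is the solution of the inverse spectral problem for a star graph of Stieltjes strings by V.~Pivovarchik, N.~Rozhenko and C.~Tretter \cite{PRT}. There the partial fractions of a Stieltjes function are distributed over the edges, and the share of each edge is expanded into a continued fraction. A pole may be shared by several edges, and this leaves free parameters. If $Y$ is positive-real, then $Y(s)/s$ is a Stieltjes function of $z=-s^2$, so the same scheme is available here. We let four branches share \emph{all} poles, including a large number of auxiliary poles which cancel in the sum. The auxiliary poles make the coefficients of the continued fractions positive. They also create enough freedom to adjust the last coefficient of each of them.

In the present paper we prove that \emph{every positive-real function is realized without transformers by a network with at most two resistors} (Theorem~\ref{thm:two}). If $Y(0)$ and $Y(\infty)$ are finite and non-zero, then \emph{one resistor suffices if and only if $Y(0)=Y(\infty)$} (Corollary~\ref{cor:exact}). The new steps are the matching of two families of ladders and their combination into a network with a single resistor. The classical tools are credited where they are used.

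The paper is organized as follows. Section~2 deals with ladders. In Subsection~2.1 we collect properties of their admittances and transfer functions. In Subsection~2.2 we give conditions under which a function is the admittance of a ladder, and we find an interval of possible loads.

Section~3 deals with general networks. In Subsection~3.1 we derive a necessary condition for a realization with one resistor, and we compute the admittance of two stars of ladders joined at their free ends. In Subsection~3.2 we use this network to prove the main results.

In Section~4 we compare our results with the procedures whose size depends only on the degree, and show that none of them can do with fewer than $n+1$ resistors. Section~5 contains two examples.

\section{Ladder networks}

A \emph{network} is a finite connected graph with two distinguished vertices, the terminals. Each edge is a resistor, a capacitor or an inductor, with admittance $g$, $Cs$ or $1/(Ls)$, respectively, where $g,C,L>0$. Capacitors and inductors are called \emph{reactive}.

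We apply a unit voltage to the terminals and impose Kirchhoff's current law at all other vertices. For $s>0$ this determines the voltages across all edges uniquely, and they are rational functions of $s$. The current $Y(s)$ through the terminals is the \emph{admittance} of the network, and $1/Y$ is its \emph{impedance}. We also say that the network \emph{realizes} $Y$.

\medskip
\noindent
{\bf Notation.} Throughout the paper,
\begin{enumerate}
\item all polynomials and rational functions have real coefficients, and a polynomial is called \emph{Hurwitz} if all its zeros lie in the open left half-plane;
\item $\omega$ is real and $x=\omega^2$;
\item for polynomials $A$, $B$, the polynomial $\Delta_{A,B}$ is defined by
\[
2\Delta_{A,B}(-s^2)=A(s)B(-s)+A(-s)B(s),
\quad\text{so that}\quad
\Re\frac{A(\ii\omega)}{B(\ii\omega)}=\frac{\Delta_{A,B}(x)}{|B(\ii\omega)|^2};
\]
\item $\Re Y(\ii0)$ and $\Re Y(\ii\infty)$ are the limits of $\Re Y(\ii\omega)$ as $\omega\to0$ and $\omega\to\infty$.
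\end{enumerate}

\subsection{Direct problem for a ladder network}

In this subsection we describe ladders and introduce the phase function which will control their synthesis.

\begin{definition}
A rational function $Y\not\equiv0$ is \emph{positive-real} if it is analytic and satisfies $\Re Y(s)\ge0$ for $\Re s>0$. A function is \emph{lossless} if it is odd and positive-real, or identically zero.
\end{definition}

The following facts are classical (see \cite{Br}, \cite{Fo}, \cite{Gu2}).

\begin{lemma}\label{lem:pr}
Let $Y$ be positive-real.
\begin{enumerate}
\item[{\rm i)}] $\Re Y(s)>0$ for $\Re s>0$, and $1/Y(s)$ and $Y(1/s)$ are positive-real.
\item[{\rm ii)}] The poles of $Y$ on the imaginary axis and at $\infty$ are simple. They contribute terms $\gamma/s$, $\gamma s/(s^2+\omega_0^2)$, $\gamma s$ with $\gamma>0$ to the partial fraction expansion. If any of these terms are subtracted from $Y$, entirely or in part, the result is positive-real or zero.
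\item[{\rm iii)}] If $Y$ is lossless, then it is a sum of such terms, and hence the admittance of a series-parallel network without resistors.
\end{enumerate}
\end{lemma}

By i) and ii), the zeros of $Y$ on the imaginary axis are simple, with positive derivative. By ii), the limits $\Re Y(\ii0)$ and $\Re Y(\ii\infty)$ are finite.

A \emph{ladder} has nodes $0,1,\dots,k$ and a ground. The nodes $\nu-1$ and $\nu$ are joined by a \emph{series arm} of lossless impedance $z_\nu$, and the node $\nu$ is joined to the ground by a \emph{shunt arm} of lossless admittance $y_\nu$. If $y_\nu=0$ the arm is omitted, and if $z_\nu=0$ the two nodes are merged. If the node $k$ is joined to the ground by a resistor of conductance $g$, called the \emph{load}, then the admittance between the node $0$ and the ground is
\begin{equation}\label{cf}
Y=y_0+\cfrac{1}{z_1+\cfrac{1}{y_1+\dots+\cfrac{1}{z_k+\cfrac{1}{y_k+g}}}}\,.
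\end{equation}
The ratio $t(s)$ of the voltages at the nodes $k$ and $0$ is the \emph{transfer function}.

We denote by $\Lambda(Y)$ the set of all $g>0$ for which $Y$ has an expansion \eqref{cf}. For $c>0$ and lossless $y$ we have
\begin{equation}\label{rules}
\begin{aligned}
\Lambda(cY)&=c\Lambda(Y), &\qquad \Lambda(y+Y)&\supset\Lambda(Y),\\
\Lambda(Y(1/s))&=\Lambda(Y), & \Lambda(1/Y)&=\{1/g:g\in\Lambda(Y)\}.
\end{aligned}
\end{equation}
The last rule follows by adding a zero entry at each end of \eqref{cf}.

\begin{lemma}\label{lem:transfer}
Let $Y$ be given by \eqref{cf}. Let $\theta$ be a rational function without zeros and poles in $\Re s>0$ such that $\Re Y(\ii\omega)=|\theta(\ii\omega)|^2$. Then $t=\pm\theta/\sqrt g$.
\end{lemma}

\begin{proof}
Let $Y_\nu$ be the tail of \eqref{cf} beginning with $y_\nu$. Then $1/t$ is the product of the functions $1+z_\nu Y_\nu=Y_\nu(z_\nu+1/Y_\nu)$. By Lemma~\ref{lem:pr}~i), $t$ has no zeros and poles in $\Re s>0$. On the imaginary axis $\Re Y_{\nu-1}=\Re Y_\nu/|1+z_\nu Y_\nu|^2$, and so $\Re Y=g|t|^2$.

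The quotient $q=\sqrt g\,t/\theta$ therefore satisfies $q(s)q(-s)=1$. It has no zeros and poles in the closed right half-plane, hence none at all, and $q=\pm1$.
\end{proof}

For a polynomial $p\not\equiv0$ without zeros in $\Re s>0$ and for $\omega>0$ we define the \emph{phase}
\[
\varphi_p(\omega):=\sum_{p(\zeta)=0}\arg(\ii\omega-\zeta).
\]
Here zeros are counted with multiplicity, $\arg$ takes values in $[-\pi/2,\pi/2]$, and $\arg0:=\pi/2$. Thus $\varphi_p$ is non-decreasing and continuous from the right.

\begin{lemma}\label{lem:phase}
\begin{enumerate}
\item[{\rm i)}] We have $\varphi_{pq}=\varphi_p+\varphi_q$ and $0\le\varphi_p\le\frac\pi2\deg p$.
\item[{\rm ii)}] If $A/B$ is positive-real and $A$, $B$ are coprime, then
\[
\varphi_A(\omega)-\varphi_B(\omega)=\lim_{\omega'\downarrow\omega}\arg\frac{A(\ii\omega')}{B(\ii\omega')}\in\Big[-\frac\pi2,\frac\pi2\Big].
\]
\end{enumerate}
\end{lemma}

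\begin{proof}
i) A real zero, or a pair of conjugate zeros, makes a non-negative contribution. The rest is obvious.

ii) Let $\alpha$ run through the zeros of $A$ and $\zeta$ through those of $B$. In $\Re s>0$ the function $\sum\arg(s-\alpha)-\sum\arg(s-\zeta)$ is a continuous argument of $A/B$ which vanishes for $s>0$. As $\Re(A/B)>0$ there, it is the principal argument. Now let $s\to\ii\omega'$ and then $\omega'\downarrow\omega$.
\end{proof}

\subsection{Inverse problem for a ladder network}

In this subsection we construct ladders with given admittance and given load. For $\gamma=0$ the next theorem is a sufficient condition of Fujisawa's type \cite{Fu}, obtained by the classical method of zero shifting. The passage to $\gamma>0$ uses the identity known in filter design as Norton's transformation. We include the proof because we need the exact range of loads.

\begin{theorem}\label{thm:ladder}
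Let $W=A/B$ be positive-real, with $A$, $B$ coprime, and suppose that
\begin{enumerate}
\item[{\rm 1)}] $\Delta_{A,B}=F^2$, where $F$ is a polynomial of degree $m\ge0$ all of whose zeros are positive;
\item[{\rm 2)}] $\varphi_B(\omega)>m\pi$ whenever $\omega>0$ and $F(\omega^2)=0$.
\end{enumerate}
Set $R:=W(0)$ and $\beta:=B'(0)/B(0)$. Then, for every $\gamma\ge0$,
\[
\Big[R,\ \frac{(R+\gamma\beta)^2}{R}\Big]\subset\Lambda\Big(\frac\gamma s+W\Big).
\]
\end{theorem}

\begin{proof}
By 1), $A(0)B(0)>0$ and hence $0<R<\infty$. We apply the following two steps alternately, each time calling the new polynomials $A$, $B$, $F$ again.

\emph{Step a.} Write $B=B_0B_1$, where $B_0=\prod_{\nu=1}^{\ell}(s^2+\omega_\nu^2)$, $\ell\ge0$, and $B_1$ is Hurwitz. By Lemma~\ref{lem:pr}~ii),
\[
A/B=y+A_1/B_1,\qquad \deg A_1\le\deg B_1,
\]
where $y$ is lossless, $y(0)=0$, and $A_1/B_1$ is positive-real and in lowest terms. Comparing real parts gives $\Delta_{A_1,B_1}=F_1^2$ with $F_1=F/\prod_\nu(x-\omega_\nu^2)$. We pass to $A_1$, $B_1$, $F_1$. If $\deg A_1=\deg B_1$, we stop.

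\emph{Step b.} Now $B$ is Hurwitz and $B/A$ has a pole at $\infty$, with term $L^*s$, say. For $0\le L\le L^*$ put $B_L:=B-LsA$. Then $B_L/A$ is positive-real and in lowest terms, and $\Delta_{A,B_L}=F^2$. If $B_L(\ii\omega)=0$, then $F(\omega^2)=0$, and each such $\omega$ occurs for at most one $L$. So only finitely many $B_L$ have a zero on the imaginary axis. We take the smallest $L\in(0,L^*)$ for which this happens, and $L=L^*$ if there is none. We write $B/A=Ls+B_L/A$ and pass to $A$, $B_L$, $F$.

Step b and the subsequent Step a together lower the degree of $B$. Hence the process stops. At that point $\deg A=\deg B=\deg\Delta_{A,B}=2m'$, where $m'$ is the degree of the final $F$. We claim that $m'=0$.

Otherwise choose $\omega>0$ such that $\omega^2$ is a zero of the final $F$, and thus of every earlier $F$. Step~a lowers $\varphi_B(\omega)$ by at most $\ell\pi$, while it lowers $\deg F$ by $\ell$. Step~b does not change $\varphi_B(\omega)$. To see this, by Lemma~\ref{lem:phase}~ii) it is enough to compare the right-hand limits at $\omega$ of the arguments of $B/A$ and $B_L/A$.

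If $A(\ii\omega)=0$, both functions have a pole with positive residue at $\ii\omega$, and both limits are $-\pi/2$. If $A(\ii\omega)\ne0$, the two functions take the values $\ii\eta$ and $\ii(\eta-L\omega)$, where $\eta$ is real and non-zero. By the choice of $L$, either $\eta-L\omega$ has the sign of $\eta$, or it is zero. In the first case the limits agree. In the second case $\eta>0$, and $B_L/A$ has a zero with positive derivative at $\ii\omega$, so both limits are $\pi/2$.

By 2), the final $B$ therefore satisfies
\[
\varphi_B(\omega)>m\pi-(m-m')\pi=\tfrac\pi2\deg B .
\]
This contradicts Lemma~\ref{lem:phase}~i), and the claim follows.

Neither step changes the value $A(0)/B(0)=R$. So the process yields an expansion \eqref{cf} of $W$ with $g=R$ and $z_\nu=L_\nu s$. Step~a does not change $B'(0)/B(0)$, since $B_0$ is even. Step~b lowers it by $LR$, and in the end it is zero. Hence
\begin{equation}\label{sumL}
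R\,(L_1+\dots+L_k)=\beta .
\end{equation}

For every function $V$ one checks that, with $\kappa:=1+\gamma L$,
\begin{equation}\label{norton}
\frac\gamma s+\frac1{Ls+1/V}
=\frac1{Ls/\kappa+1/\widetilde V},
\qquad
\widetilde V:=\kappa^2\Big(\frac{\gamma}{\kappa s}+V\Big).
\end{equation}
We use \eqref{norton} to show by induction on $k$ that
\[
R\big(1+\gamma(L_1+\dots+L_k)\big)^2\in\Lambda(\gamma/s+W).
\]
The case $k=0$ is trivial. For $k\ge1$ apply \eqref{norton} with $L=L_1$ and with $V$ the tail of $W$ beginning with $y_1$. The induction hypothesis for $\gamma/\kappa$ and $V$ gives the load
\[
\kappa^2R\Big(1+\frac\gamma\kappa(L_2+\dots+L_k)\Big)^2=R\big(1+\gamma(L_1+\dots+L_k)\big)^2 .
\]
By \eqref{sumL} this equals $(R+\gamma\beta)^2/R$. Finally, by \eqref{rules} we may replace $\gamma$ in this expression by any $\gamma'\in[0,\gamma]$, which gives the whole interval.
\end{proof}

The next lemma is the standard reconstruction of a function from its real part (see \cite{Gu2}). It allows us to share the poles of a function among several branches.

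\begin{lemma}\label{lem:realpart}
Let $B$ be a Hurwitz polynomial of degree $d$ and let $Q$ be a polynomial of degree at most $d$. There is a unique polynomial $A$ of degree at most $d$ with $\Delta_{A,B}=Q$. The function $[Q;B]:=A/B$ has the following properties.
\begin{enumerate}
\item[{\rm i)}] It depends linearly on $Q$, and $[Q;B](1/s)=[x^dQ(1/x);\,s^dB(1/s)]$.
\item[{\rm ii)}] If $Q\not\equiv0$ and $Q\ge0$ on $[0,\infty)$, then it is positive-real.
\item[{\rm iii)}] If all zeros of $Q$ lie in $[0,\infty)$, then $A$ and $B$ are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $A\mapsto\Delta_{A,B}$ is linear between spaces of dimension $d+1$. The function $A/B$ is analytic in the closed right half-plane and at $\infty$, so it is determined by its real part on the imaginary axis. Hence the map is bijective and i) holds. Claim ii) follows from the minimum principle. A common zero $\zeta$ of $A$ and $B$ satisfies $Q(-\zeta^2)=0$. Under the assumption of iii) it would be purely imaginary, which is impossible.
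\end{proof}

The auxiliary poles will be the zeros of the Butterworth polynomial $E_N$. This is the Hurwitz polynomial with
\[
|E_N(\ii\omega)|^2=1+x^N,\qquad E_N(0)=1 .
\]
It satisfies $s^NE_N(1/s)=E_N(s)$. Its zeros $\zeta$ lie on the unit circle, and
\[
\sum|\Re\zeta|=\sum_{\nu=1}^N\sin\frac{(2\nu-1)\pi}{2N}=\frac1{\sin(\pi/2N)}\ge\frac{2N}\pi .
\]
Since $\varphi_{E_N}'(\omega)=\sum|\Re\zeta|/|\ii\omega-\zeta|^2$ and $|\ii\omega-\zeta|\le1+\omega$, we obtain
\begin{equation}\label{butter}
\frac{E_N'(0)}{E_N(0)}\ge\frac{2N}\pi,\qquad
\varphi_{E_N}(\omega)\ge\frac{2N}\pi\,\frac{\omega}{1+\omega}.
\end{equation}

\begin{proposition}\label{prop:pieces}
Let $D$ be a Hurwitz polynomial, let $F\not\equiv0$ be a polynomial all of whose zeros are positive, and set $R_0:=F(0)^2/D(0)^2$.
\begin{enumerate}
\item[{\rm i)}] Let $\gamma\ge0$ and $g\ge R_0$, with $g=R_0$ if $\gamma=0$. Then
\[
g\in\Lambda\big(\gamma/s+[F^2;DE_N]\big)\quad\text{for all large }N.
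\]
\item[{\rm ii)}] There is $g_0>0$ such that, for every $g\in(0,g_0]$,
\[
g\in\Lambda\big([xF^2;DE_N]\big)\quad\text{for all large }N.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $B:=DE_N$ and $\beta:=B'(0)/B(0)$. By \eqref{butter} and Lemma~\ref{lem:phase}~i), both $\beta$ and $\varphi_B(\omega)$, for each fixed $\omega>0$, tend to $\infty$ with $N$. The zeros of $F$ do not depend on $N$.

i) By Lemma~\ref{lem:realpart}, Theorem~\ref{thm:ladder} applies to $W=[F^2;B]$ for large $N$. Here $R=R_0$, and if $\gamma>0$ the right end of the interval tends to $\infty$.

ii) Let $V=[xF^2;B]=A/B$. Then $A(0)=0$, so $A=s\widetilde A$ with $\widetilde A(0)\ne0$. With $\gamma:=B(0)/\widetilde A(0)=1/V'(0)$ we have
\[
\frac1V=\frac\gamma s+W,\qquad W=\frac{\widetilde B}{\widetilde A},\qquad s\widetilde B=B-\gamma\widetilde A .
\]
The function $W$ is positive-real and in lowest terms, and $\Delta_{\widetilde B,\widetilde A}=F^2$. By Lemma~\ref{lem:phase}, $\varphi_{\widetilde A}=\varphi_A-\pi/2\ge\varphi_B-\pi$. So Theorem~\ref{thm:ladder} applies to $W$ for large $N$.

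We compute $R=W(0)$ in two ways. With $\widetilde\beta:=\widetilde A'(0)/\widetilde A(0)$,
\[
R=\frac{F(0)^2}{\widetilde A(0)^2}=R_0\gamma^2,
\qquad
R=\frac{B'(0)-\gamma\widetilde A'(0)}{\widetilde A(0)}=\gamma(\beta-\widetilde\beta).
\]
Hence $(R+\gamma\widetilde\beta)^2/R=\beta^2/R_0$. By Theorem~\ref{thm:ladder} and \eqref{rules},
\[
\big[R_0/\beta^2,\ V'(0)^2/R_0\big]\subset\Lambda(V).
\]
The left end tends to $0$. For the right end we use Poisson's formula
\[
\frac{V(s)}s=\frac2\pi\int_0^\infty\frac{\Re V(\ii\omega)}{s^2+\omega^2}\,d\omega\qquad(s>0).
\]
Letting $s\downarrow0$, we find
\[
V'(0)=\frac2\pi\int_0^\infty\frac{F(\omega^2)^2\,d\omega}{|D(\ii\omega)|^2(1+\omega^{2N})}
\ge\frac1\pi\int_0^1\frac{F(\omega^2)^2}{|D(\ii\omega)|^2}\,d\omega=:c>0 .
\]
As $c$ does not depend on $N$, we may take $g_0=c^2/R_0$.
\end{proof}

\section{Networks with one or two resistors}

In this section we consider general networks. The one used in our main construction consists of two stars of ladders. The centre of the first star is the pair of terminals, the centre of the second carries the resistor, and the free ends are joined in pairs, possibly with the two wires crossed (see Figure~\ref{fig}).

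\begin{figure}[h]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(110,40)
\put(2,20){\circle*{1.5}}
\put(0,23){$Y$}
\put(2,20){\line(1,0){10}}
\multiput(12,5)(76,0){2}{\line(0,1){30}}
\multiput(12,5)(0,10){4}{\line(1,0){8}}
\multiput(40,5)(0,10){4}{\line(1,0){20}}
\multiput(80,5)(0,10){4}{\line(1,0){8}}
\put(20,32){\framebox(20,6){$\cL_1$}}
\put(20,22){\framebox(20,6){$\cL_2$}}
\put(20,12){\framebox(20,6){$\cL_3$}}
\put(20,2){\framebox(20,6){$\cL_4$}}
\put(60,32){\framebox(20,6){$\cM_1$}}
\put(60,22){\framebox(20,6){$\cM_2$}}
\put(60,12){\framebox(20,6){$\cM_3$}}
\put(60,2){\framebox(20,6){$\cM_4$}}
\put(48,36.5){$\varepsilon_1$}
\put(48,26.5){$\varepsilon_2$}
\put(48,16.5){$\varepsilon_3$}
\put(48,6.5){$\varepsilon_4$}
\put(88,20){\line(1,0){10}}
\put(98,17){\framebox(10,6){$g$}}
\end{picture}
\caption{Two stars of ladders. Each line is a pair of wires.}
\label{fig}
\end{figure}

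\subsection{Direct problem for a network with one resistor}

We begin with a necessary condition. It is a consequence of the well-known fact that a resistive network amplifies neither voltages nor currents.

\begin{proposition}\label{prop:nec}
Let $Y$ be the admittance of a network with exactly one resistor, of conductance $g$, and let $Z=1/Y$. Then
\begin{equation}\label{cond}
\max\{\Re Y(\ii0),\Re Y(\ii\infty)\}\le g,\qquad
\max\{\Re Z(\ii0),\Re Z(\ii\infty)\}\le\frac1g .
\end{equation}
In particular, each of the values $Y(0)$, $Y(\infty)$ is equal to $0$, $g$ or $\infty$.
\end{proposition}

\begin{proof}
Apply a unit voltage and let $t(s)$ be the voltage across the resistor. For $s>0$ we have $|t(s)|\le1$ by the maximum principle. Moreover, currents flow from higher to lower potential, so no edge carries more than the total current, and $|gt(s)Z(s)|\le1$. The rational functions $t$ and $gtZ$ are therefore regular, and of modulus at most $1$, at $0$ and at $\infty$.

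Let the edge $e$ have admittance $y_e$ and voltage $v_e$. Multiplying the current law at each vertex by the conjugate potential and summing, we get $Y=\sum_e y_e|v_e|^2$. On the imaginary axis this gives $\Re Y=g|t|^2$ and $\Re Z=|gtZ|^2/g$, and \eqref{cond} follows.
\end{proof}

The next theorem replaces several loads by one. The idea is that a lossless network which splits a signal will, when run backwards in time, recombine it.

\begin{theorem}\label{thm:glue}
For $j=1,\dots,q$ let $\cL_j$ and $\cM_j$ be ladders, each with at least one non-zero series arm. Suppose that with the same load $g_j$ they have admittances $Y_j$ and $G_j$ and transfer functions $t_j$ and $\tau_j$, respectively, and that
\begin{enumerate}
\item[{\rm 1)}] $G_1+\dots+G_q$ is a constant $g$;
\item[{\rm 2)}] $t_j(s)=\varepsilon_j\lambda(s)\tau_j(-s)$, where $\varepsilon_j=\pm1$ and the rational function $\lambda$ does not depend on $j$.
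\end{enumerate}
Then $Y_1+\dots+Y_q$ is the admittance of a network whose only resistor has conductance $g$.
\end{theorem}

\begin{proof}
Fix $s>0$ outside the finite set of poles of the functions below. Consider a ladder without its load. We call $(u,I;\,v,J)$ a \emph{state} if there are node voltages $u=u_0,u_1,\dots,u_k=v$ which satisfy the current law when the current $I$ is fed into the node $0$ and the current $J$ is drawn from the node $k$. The ladder $\cL_j$ has the state
\begin{equation}\label{stateL}
\big(1,\ Y_j(s);\ \ t_j(s),\ g_jt_j(s)\big).
\end{equation}
All arms are odd functions of $s$. Hence a state at $-s$ becomes a state at $s$ if the voltages are kept and the currents are reversed. We apply this to the analogue of \eqref{stateL} for $\cM_j$ and multiply by $\lambda(s)$. By 2), $\cM_j$ has the state
\begin{equation}\label{stateM}
\big(\lambda(s),\ -\lambda(s)G_j(-s);\ \ \varepsilon_jt_j(s),\ -\varepsilon_jg_jt_j(s)\big).
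\end{equation}

Next we put each ladder into balanced form. The ground is removed and the node $\nu$ is replaced by two vertices $\nu^+$, $\nu^-$. The shunt arm $y_\nu$ now joins $\nu^+$ and $\nu^-$. The series arm $z_\nu$ is replaced by two arms of impedance $z_\nu/2$, joining $(\nu-1)^+$ to $\nu^+$ and $(\nu-1)^-$ to $\nu^-$. By Lemma~\ref{lem:pr}~iii), all arms can be built from reactive elements. Given a state, the potentials $\pm u_\nu/2$ at $\nu^\pm$ satisfy the current law when $\pm I$ is fed into $0^\pm$ and $\pm J$ is drawn from $k^\pm$.

We assemble the network as follows.
\begin{enumerate}
\item[a)] The vertices $0^+$ of all $\cL_j$ are identified, and so are their vertices $0^-$. These are the terminals.
\item[b)] The vertices $0^\pm$ of all $\cM_j$ are identified in the same way. The two resulting vertices $w^\pm$ are joined by a resistor of conductance $g$.
\item[c)] The last two vertices of $\cL_j$ are identified with those of $\cM_j$, with equal signs if $\varepsilon_j=1$ and with opposite signs if $\varepsilon_j=-1$.
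\end{enumerate}
The network is connected. The potentials given by \eqref{stateL} and \eqref{stateM} agree at all identified vertices. At the vertices in c) the currents drawn from the two ladders cancel. At $w^+$ the current $g\lambda(s)$ flows into the resistor, and the current $-\lambda(s)\sum_jG_j(-s)=-g\lambda(s)$ flows into the ladders. The same holds at $w^-$ with opposite signs. Thus the current law holds everywhere except at the terminals, where the voltage is $1$ and the current is $\sum_jY_j(s)$.
\end{proof}

\subsection{Inverse problem for networks with one or two resistors}

In this subsection we first show that condition \eqref{cond} is also sufficient, provided that the real part of $Y$ does not vanish at $0$ or $\infty$. The general case is then reduced to this one at the cost of a second resistor.

\begin{theorem}\label{thm:one}
Let $Y$ be positive-real with $\Re Y(\ii0)>0$ and $\Re Y(\ii\infty)>0$, and let $g>0$. Then $Y$ is the admittance of a network with exactly one resistor, of conductance $g$, if and only if \eqref{cond} holds.
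\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:nec} we assume \eqref{cond} and construct the network. By Lemma~\ref{lem:pr},
\[
Y=y+\frac{\gamma_0}s+\gamma_\infty s+\frac AD ,
\]
where $y$ is lossless and vanishes at $0$ and $\infty$, $\gamma_0,\gamma_\infty\ge0$, and $D$ is Hurwitz. The values of $A/D$ at $0$ and $\infty$ are $a_0:=\Re Y(\ii0)$ and $a_\infty:=\Re Y(\ii\infty)$. Condition \eqref{cond} says that
\begin{equation}\label{ends}
g\ge a_0,\ \text{ with equality if }\gamma_0=0;\qquad
g\ge a_\infty,\ \text{ with equality if }\gamma_\infty=0 .
\end{equation}

\emph{1) Splitting.} Let $n:=\deg D$. The polynomial $\Delta_{A,D}$ has degree $n$, is non-negative on $[0,\infty)$ and is positive at $0$. Hence $\Delta_{A,D}=f^2P$, where $f$ has only positive zeros and $P>0$ on $[0,\infty)$. After multiplying $A$ and $D$ by $s+1$ or $(s+1)^2$ we may assume that $p:=\deg P$ is even and positive. Then $n$ is even as well.

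Let $h$ be a Hurwitz polynomial with $|h(\ii\omega)|^2=P(x)$, and let $h_0$, $h_1$ be its even and odd parts. Write $h_0(\ii\omega)=P_0(x)$ and $h_1(\ii\omega)=\ii\omega P_1(x)$, so that
\[
P=P_0^2+xP_1^2 .
\]
By the Hermite--Biehler theorem (see \cite[Chapter XV]{Ga}), the polynomials $P_0$ and $P_1$ have degrees $p/2$ and $p/2-1$, and all their zeros are positive. For $N\ge1$ put
\[
w_1:=h_0,\quad w_2:=h_1,\quad w_3:=s^Nh_0,\quad w_4:=s^Nh_1,
\qquad Q_j(x):=|w_j(\ii\omega)|^2 .
\]
Then $Q_1+\dots+Q_4=P\,(1+x^N)$. We define
\[
V_j:=[f^2Q_j;\,DE_N],\qquad G_j:=[gQ_j;\,hE_N]\qquad(j=1,\dots,4).
\]
By Lemma~\ref{lem:realpart}, $\sum_jV_j=A/D$ and $\sum_jG_j=g$. So $Y$ is the sum of
\[
Y_1:=y+\gamma_0/s+V_1,\quad Y_2:=V_2,\quad Y_3:=\gamma_\infty s+V_3,\quad Y_4:=V_4 .
\]

\emph{2) Matching the loads.} We claim that, for large $N$, there are numbers
\begin{equation}\label{match}
g_j\in\Lambda(Y_j)\cap\Lambda(G_j)\qquad(j=1,\dots,4).
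\end{equation}
We have $V_1=[(fP_0)^2;DE_N]$ and $G_1=[gP_0^2;hE_N]$. As $P(0)=P_0(0)^2$, their values at $0$ are $a_0$ and $g$. By \eqref{ends}, Proposition~\ref{prop:pieces}~i) and \eqref{rules}, we may take $g_1=g$. Next, $V_2=[x(fP_1)^2;DE_N]$ and $G_2=[gxP_1^2;hE_N]$. By Proposition~\ref{prop:pieces}~ii), any sufficiently small $g_2$, fixed independently of $N$, will do.

For $j=3,4$ we replace $s$ by $1/s$. Set $D^*(s):=s^nD(1/s)$ and
\[
F_0(x):=x^{n/2}(fP_0)(1/x),\qquad F_1(x):=x^{n/2-1}(fP_1)(1/x).
\]
Then $D^*$ is Hurwitz, and $F_0$, $F_1$ are polynomials with only positive zeros. By Lemma~\ref{lem:realpart}~i),
\[
V_3(1/s)=[F_0^2;D^*E_N],\qquad V_4(1/s)=[xF_1^2;D^*E_N].
\]
The same holds for $G_3$, $G_4$ with $f$, $D$, $n$ replaced by $\sqrt g$, $h$, $p$. As $P$ and $P_0^2$ have the same leading term, $V_3(\infty)=a_\infty$ and $G_3(\infty)=g$. The argument above now gives $g_3=g$ and any sufficiently small $g_4$. This proves \eqref{match}.

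\emph{3) Joining the ladders.} Fix such an $N$. Let $\cL_j$ and $\cM_j$ be ladders with admittances $Y_j$ and $G_j$ for the load $g_j$. Each of them has a non-zero series arm, since $\Re Y_j(\ii\omega)$ and $\Re G_j(\ii\omega)$ are not constant. The zeros of $f(-s^2)$ and of $w_j(s)$ lie on the imaginary axis. Hence Lemma~\ref{lem:transfer} gives the transfer functions
\[
t_j(s)=\pm\frac{f(-s^2)\,w_j(s)}{\sqrt{g_j}\,D(s)E_N(s)},\qquad
\tau_j(s)=\pm\frac{\sqrt g\,w_j(s)}{\sqrt{g_j}\,h(s)E_N(s)} .
\]
Every $w_j$ is even or odd. Therefore $t_j(s)=\pm\lambda(s)\tau_j(-s)$ with
\[
\lambda(s):=\frac{f(-s^2)\,h(-s)E_N(-s)}{\sqrt g\,D(s)E_N(s)} ,
\]
and Theorem~\ref{thm:glue} provides the required network.
\end{proof}

\begin{theorem}\label{thm:two}
Every positive-real function is the admittance of a network with at most two resistors.
\end{theorem}

\begin{proof}
Let $Y$ be positive-real. By Lemma~\ref{lem:pr}~iii) we may assume that it is not lossless. If $Y$ or $1/Y$ has a pole at $0$ or $\infty$, we subtract the corresponding term. This lowers the degree, and corresponds to a reactive element in parallel or in series. So we may assume that $Y(0)$ and $Y(\infty)$ are finite and positive. If they are equal, Theorem~\ref{thm:one} applies with $g=Y(0)$.

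If they differ, there is a $k>0$ with
\begin{equation}\label{k}
Y(k)^2=Y(0)\,Y(\infty).
\end{equation}
We carry out one step of Bott and Duffin \cite{BD}, with this value of $k$ in place of theirs. By Richards' theorem \cite{Ri}, the function
\[
U(s):=\frac{kY(s)-sY(k)}{kY(k)-sY(s)}
\]
is positive-real; this is Schwarz's lemma applied to
\[
\frac{U-1}{U+1}=\frac{k+s}{k-s}\cdot\frac{Y-Y(k)}{Y+Y(k)} .
\]
By \eqref{k}, $U(0)=Y(0)/Y(k)$ and $U(\infty)=Y(k)/Y(\infty)$ are equal. Theorem~\ref{thm:one} shows that each of $Y(k)U$ and $Y(k)/U$ is realized with one resistor. Now
\begin{equation}\label{bd}
Y=\frac{Y(k)}{1/U+s/k}+\frac{Y(k)}{U+k/s}.
\end{equation}
So we connect the first network in series with an inductor, the second in series with a capacitor, and the two results in parallel.
\end{proof}

Combining these theorems with Proposition~\ref{prop:nec} we obtain the exact number of resistors.

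\begin{corollary}\label{cor:exact}
Let $Y$ be positive-real, with $Y(0)$ and $Y(\infty)$ finite and non-zero. The least number of resistors in a network realizing $Y$ is $1$ if $Y(0)=Y(\infty)$, and $2$ otherwise.
\end{corollary}

The networks above are in general not series-parallel. In that smaller class, too, the number of resistors is bounded.

\begin{corollary}\label{cor:sp}
Every positive-real function is the admittance of a series-parallel network with at most four resistors.
\end{corollary}

\begin{proof}
As before, we may assume that $Y(0)$ and $Y(\infty)$ are finite and positive. The functions $Y_j$ in the proof of Theorem~\ref{thm:one} do not depend on $g$. For large $N$ each of them is the admittance of a ladder, with loads $a_0$, $g_2$, $a_\infty$, $g_4$. We connect these four loaded ladders in parallel.
\end{proof}

\begin{remark}
Two finer questions are not settled here. If $Y$ is not lossless and $\Re Y(\ii0)\,\Re Y(\ii\infty)=0$, then the least number of resistors is $1$ or $2$, and it is $2$ if no $g$ satisfies \eqref{cond}. We do not know whether \eqref{cond} is always sufficient in this case. Nor do we claim that the number four in Corollary~\ref{cor:sp} is optimal.
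\end{remark}

\section{Comparison with procedures of bounded size}

The procedures in \cite{BD}, \cite{Re}, \cite{Pa}, \cite{FG2} reduce the degree step by step, so the size of their networks is bounded by a function of the degree. In our construction the size also depends, through $N$, on the position of the poles and zeros. The next result shows that this cannot be avoided: no procedure of bounded size keeps the number of resistors bounded.

\begin{proposition}
Let $n,K\ge1$. There is a positive-real function $Z$ of degree $n$ such that every network with impedance $Z$ and at most $K$ reactive elements has at least $n+1$ resistors.
\end{proposition}

\begin{proof}
Put $M:=K+n$ and $\Theta:=2(n+1)M^2$, choose $T>\Theta$, and set
\[
\sigma_j:=T^{-j(n+K+1)},\qquad
Z(s):=1+\sum_{j=1}^n\frac{T^j}{1+s/\sigma_j}.
\]
For $j=0,\dots,n$ and $s\in J_j:=[T^n\sigma_{j+1},\sigma_j]$ we have $T^j/2\le Z(s)\le(n+1)T^j$.

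Suppose that a network with at most $K$ reactive elements and at most $n$ resistors has impedance $Z$. For $s>0$ let $z$ be the least number such that the elements of impedance at most $z$ contain a path between the terminals. Deleting all elements off this path shows that $Z(s)\le Mz$. Short-circuiting all elements of impedance less than $z$ shows that $Z(s)\ge z/M$. Hence for every $s\in J_j$ some element has its impedance in
\[
H_j:=\big[T^j/(2M),\ (n+1)MT^j\big].
\]

A given reactive element has this property only for $s$ in an interval of logarithmic length $\log\Theta$. The interval $J_j$ has logarithmic length $(K+1)\log T>K\log\Theta$. So some resistor has its impedance in $H_j$. The $n+1$ intervals $H_j$ are disjoint, a contradiction.
\end{proof}

\section{Examples}

We end with two examples, which illustrate Theorem~\ref{thm:glue} and the proof of Theorem~\ref{thm:two}.

\begin{example}\label{ex1}
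For $b>0$, find a network with one resistor and with admittance
\[
\Phi_b(s)=\frac{s^2+2s/b+1}{s^2+bs+1}.
\]
\end{example}

\noindent
{\bf Constructive Solution.}
We have $\Phi_b(0)=\Phi_b(\infty)=1$, so the resistor must have conductance $1$. With $D=s^2+bs+1$ we find $\Re\Phi_b(\ii\omega)=(1+x^2)/|D(\ii\omega)|^2$. The numerator is already of Butterworth type, and two branches are enough. With $h=E_2=s^2+\sqrt2s+1$ we take
\[
Y_1=[1;D]=\cfrac1{bs+\cfrac1{s/b+1}}\,,\qquad
G_1=[1;h]=\cfrac1{\sqrt2s+\cfrac1{s/\sqrt2+1}}\,,
\]
and $Y_2(s)=Y_1(1/s)$, $G_2(s)=G_1(1/s)$. Then $Y_1+Y_2=\Phi_b$ and $G_1+G_2=1$. The transfer functions are
\[
t_1=1/D,\quad t_2=s^2/D,\quad \tau_1=1/h,\quad \tau_2=s^2/h .
\]
So Theorem~\ref{thm:glue} applies with $\varepsilon_1=\varepsilon_2=1$. As no wires are crossed, the balanced form is not needed.

Put $c:=1/b+1/\sqrt2$. The network consists of two T-sections connected in parallel at both ends and loaded with a unit resistor. Counted from the terminals, their arms are as follows.
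\[
\begin{array}{l|ccc}
 &\text{series}&\text{shunt}&\text{series}\\ \hline
\text{first section}&L=b&C=c&L=\sqrt2\\
\text{second section}&C=1/b&L=1/c&C=1/\sqrt2
\end{array}
\]
For $b\ne\sqrt2$ no series-parallel network with one resistor has this admittance. Indeed, its outermost connection would involve a lossless part, and so $\Phi_b$ would have a pole or a zero on the imaginary axis or at $\infty$. \hfill$\Box$

\begin{example}
Find a network with the least number of resistors and with admittance
\[
Y(s)=\frac{s^3+3s^2+5s+2}{2s^3+5s^2+3s+1}.
\]
\end{example}

\noindent
{\bf Constructive Solution.}
Since $Y(0)=2$ and $Y(\infty)=1/2$, two resistors are necessary. As $Y(1)=1$, equation \eqref{k} holds for $k=1$, and
\[
U=\frac{Y-s}{1-sY}=\frac{2(s+1)^2}{s^2+s+1}=2\Phi_1,\qquad \frac1U=\frac12\,\Phi_2 .
\]
Both functions are realized by the network of Example~\ref{ex1}, after scaling all admittances by $2$ and $1/2$, respectively. Following \eqref{bd}, we put a unit inductor in series with the first network and a unit capacitor in series with the second, and connect the results in parallel. This network has $14$ reactive elements and two resistors, of conductances $2$ and $1/2$. \hfill$\Box$

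\end{document}
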